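\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sym}{\mathrm{sym}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Non-uniqueness for Keller-Segel in all dimensions $n\geq3$]{Non-radial instability and non-uniqueness of classical solutions to the Keller-Segel system in all dimensions $n\geq 3$}
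\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Keller-Segel, Non-radial expanders, Spectral instability, Non-uniqueness.}

\begin{document}

\begin{abstract}
In every dimension $n\geq3$ we construct non-negative, compactly supported initial data from which the parabolic-elliptic Keller-Segel system has a continuum of positive solutions, smooth for $t>0$. These are mild solutions in all the supercritical spaces $L^q(\R^n)$, $1\leq q<\frac n2$, and are bounded in the critical space $L^{n/2,\infty}(\R^n)$. In the class of solutions considered, uniqueness holds for data in every smaller Lorentz space $L^{n/2,p}(\R^n)$. This removes the restriction $n\leq9$ from the theorems of Luongo and Pappalettera \cite{LP26}. We show that positive radial expanders are radially stable for $n\geq10$, and we replace them with unstable non-radial ones.
\end{abstract}

\maketitle

\section{Introduction}
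A density $c:[0,T]\times\R^n\to\R$ of cells, or of gravitating particles, which diffuse and attract each other is described by the parabolic-elliptic Keller-Segel system \cite{JaLu92}:
\begin{equation}\label{eq:KS}
\begin{dcases}
\partial_tc=\Delta c-\div(vc),\\
v=\V[c]:=\nabla K*c,
\end{dcases}
\end{equation}
where $K$ is the Green function of $-\Delta$ and $n\geq3$. The symmetry $c\mapsto\lambda^2c(\lambda^2t,\lambda x)$ makes $L^{n/2}(\R^n)$ critical, and $L^q(\R^n)$ supercritical for $q<\frac n2$. Following \cite{LP26}, a \emph{mild $L^q$-solution} is a distributional solution $c\in C([0,T];L^q(\R^n))$ for which
\begin{equation}\label{eq:mild}
c(t)=e^{t\Delta}c_0-\int_0^t\div e^{(t-s)\Delta}(vc)(s)\,ds
\end{equation}
holds in $L^q(\R^n)$. Our solutions will also be classical for positive times, with scale-invariant bounds.

\begin{defi}\label{def:typeI}
A type I solution with initial condition $c_0$ is a function $c\in C^\infty((0,T]\times\R^n)$ which solves \eqref{eq:KS} pointwise, the convolution being absolutely convergent, such that $c(t)\to c_0$ in $L^1_{loc}(\R^n)$ as $t\to0$ and
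\[
\sup_{0<t\leq T}\Big(t\|c(t)\|_{L^\infty}+t^{1/2}\|v(t)\|_{L^\infty}+\sup_{x\in\R^n}\|c(t)\|_{L^1(B_1(x))}\Big)<\infty.
\]
\end{defi}

For the well-posedness theory in $L^{n/2}(\R^n)$ we refer to \cite{KSY12}, and for radial self-similar solutions with data proportional to $|x|^{-2}$ to \cite{BKW20}. Luongo and Pappalettera \cite[Theorems 1.2 and 1.3]{LP26} proved that, if $3\leq n\leq9$, uniqueness fails for mild $L^q$-solutions with $q\in[1,\frac n2)$ and for weak solutions in $L^\infty([0,T];L^{n/2,\infty}(\R^n))$. Their solutions are radial, and the bound $n\leq 9$ comes from an oscillation criterion for an ODE. We obtain both conclusions in the whole range of dimensions. We write $\jb{x}:=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{thm:main}
Let $n\geq3$. There is a positive function $c_0^\star\in C(\R^n\setminus\{0\})$, homogeneous of degree $-2$, with the following property. For every $c_0$ such that $\jb{x}^2(c_0-c_0^\star)\in L^\infty(\R^n)$ there exist $T>0$ and a continuum of distinct type I solutions of \eqref{eq:KS} on $(0,T]$ with initial condition $c_0$. Each of them:
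\begin{itemize}
\item[$i$)] satisfies $|c(t,x)|\leq C(t+|x|^2)^{-1}$, and thus belongs to $L^\infty([0,T];L^{n/2,\infty}(\R^n))$;
\item[$ii$)] is strictly positive if $c_0\geq0$;
\item[$iii$)] is a mild $L^q$-solution for every $q\in[1,\frac n2)$ such that $c_0\in L^q(\R^n)$.
\end{itemize}
\end{theorem}

No symmetry is required of $c_0$. We may take $c_0=f+\mathbf 1_{B_r}c_0^\star$ with $f\in C_c^\infty(\R^n)$. This function lies in all the supercritical Lebesgue spaces at once, and tends to $f$ in each of them as $r\to0$. Hence:

\begin{cor}
Let $n\geq3$ and $q\in[1,\frac n2)$. The compactly supported data having a continuum of mild $L^q$-solutions, smooth for $t>0$, are dense in $L^q(\R^n)$. The non-negative ones having a continuum of positive such solutions are dense in the positive cone of $L^q(\R^n)$.
\end{cor}

In the Lorentz scale, the singularity of these data is the weakest possible.

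\begin{prop}\label{prop:unique}
Let $n\geq3$ and $c_0\in L^{n/2,p}(\R^n)$ with $1\leq p<\infty$. Then \eqref{eq:KS} has at most one type I solution on $(0,T]$ with initial condition $c_0$.
\end{prop}

Like \cite{LP26}, we rely on the idea of Jia and \v Sver\'ak \cite{JiSv15} that an unstable self-similar solution causes non-uniqueness. For other implementations of it, see \cite{ABC22,HWY25} for the Navier-Stokes equations, \cite{GHLL25} for the nonlinear heat equation, and \cite{DaSv26} for the complex Ginzburg-Landau equation. We call $\Xi$ an \emph{expander} if $t^{-1}\Xi(x/\sqrt t)$ solves \eqref{eq:KS}. In similarity variables, the linearization around $\Xi$ is
\[
L_\Xi\Phi:=\Delta\Phi+\frac x2\cdot\nabla\Phi+\Phi-\div B(\Xi,\Phi),\qquad B(f,g):=f\V[g]+g\V[f].
\]
It was suspected in \cite{LP26} that radial expanders are stable when $n\geq10$. Proposition \ref{prop:radial} confirms this for the profiles and the radial perturbations considered there. We therefore give up radial symmetry, and most of the paper is devoted to the following result.

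\begin{theorem}\label{thm:instability}
Let $n\geq3$ and $\bar\lambda>0$. There exists a smooth expander $\Xi$, invariant under $O(3)\times O(n-3)$ and satisfying $0<\Xi\leq C\jb{x}^{-2}$, such that $L_\Xi$ has an eigenvalue $\mu$ with $\re\mu>\bar\lambda$ and a smooth eigenfunction in $L^1(\R^n)\cap L^\infty(\R^n)$.
\end{theorem}

\subsection{Overview of the arguments}
Throughout, $m:=n-3$ and $x=(y,z)\in\R^3\times\R^m$.

\subsubsection{Lifting a three-dimensional expander}
Let $\bar c(t,y)=t^{-1}Q(y/\sqrt t)$ be a radial self-similar solution in $\R^3$. It also solves \eqref{eq:KS} in $\R^n$, but its initial datum is singular on the whole subspace $\{y=0\}$ and is locally in $L^q$ only for $q<\frac32$. To reduce the singular set to a point, we shift time by an amount depending on $z$:
\begin{equation}\label{eq:ansatz}
\bar c_\eps(t,y,z):=\bar c(t+\eps^2|z|^2,y),\qquad Q_\eps:=\bar c_\eps(1)=\jb{\eps z}^{-2}Q\big(y/\jb{\eps z}\big).
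\end{equation}
This function is self-similar in $\R^n$ and almost solves \eqref{eq:KS} when $\eps$ is small. It is the forward analog of the reconnecting profiles that Merle, Rapha\"el and Szeftel \cite{MRS20} used to construct anisotropic blow-up for the nonlinear heat equation. Oscillations of a lower-dimensional problem were also exploited in \cite{DGW12,Mi15} to find non-radial singular solutions of elliptic equations.

Since $Q$ has $N\geq1$ unstable modes, the error of \eqref{eq:ansatz} is strongly amplified. We compensate by letting the initial datum depend on $N$ parameters, which are found together with the correction of the profile. Estimates uniform in $\eps$ are obtained by contradiction, as is customary in gluing constructions. They rest on a Liouville theorem for the linearization around the cylinder $Q(y)$ in $\R^n$, for which variables do not separate because $\V$ is nonlocal.

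\subsubsection{Spectral instability}
A perturbation of the cylinder that is integrable in $z$ loses a factor $t^{-m/2}$ by spreading in $z$. Accordingly, we prove that a leading eigenvalue $\lambda$ of the three-dimensional problem produces an eigenvalue close to $\lambda-\frac m2$ for the lifted expander. As $\re\lambda$ can be made arbitrarily large, every dimension is reached.

\subsubsection{Construction of the non-uniqueness}
The localization procedure of \cite{JiSv15,LP26} needs a small leading eigenvalue, whereas ours is large. We use instead the Lyapunov-Perron method, cf.\ \cite{HWY25,DaSv26}, which yields the ancient solutions and their localization in one step. Positivity and integrability are recovered afterwards by viewing \eqref{eq:KS} as a linear equation for $c$.

\subsubsection{Final remarks}
As in \cite{LP26}, the solutions of Theorem \ref{thm:main} are local in time. We do not decide whether two \emph{radial} type I solutions can share their initial condition when $n\geq10$.

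\section{ODE analysis}\label{sec:ODE}
This section concerns radial expanders in $\R^d$. For $d=3$ we derive their asymptotics and show that they can be arbitrarily unstable; for $d\geq10$ we prove radial stability. We write $f\lesssim g$ if $f\leq Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

For radial $c$, the reduced mass $w:=\frac1{2r^d}\int_0^rc\,s^{d-1}ds$ satisfies $c=2dw+2rw_r$ and $v=-2wx$, and \eqref{eq:KS} becomes $w_t=w_{rr}+\frac{d+1}rw_r+r(w^2)_r+2dw^2$. Thus $w=t^{-1}u(r/\sqrt t)$ is a solution if
\begin{equation}\label{eq:ODE}
u''+\Big(\frac{d+1}\rho+\frac\rho2+2\rho u\Big)u'+u+2du^2=0,\qquad u(0)=\alpha>0,\quad u'(0)=0.
\end{equation}
The contraction principle, applied to the integral form of \eqref{eq:ODE}, gives a unique local solution $u=u_\alpha$, which is smooth as a radial function, and continuous dependence on the coefficients. The linearized operator
\[
L_\alpha f:=f''+\Big(\frac{d+1}\rho+\frac\rho2+2\rho u\Big)f'+(1+4du+2\rho u')f
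\]
is symmetric for the weight $\pi_\alpha:=\rho^{d+1}\exp\big(\rho^2/4+\int_0^\rho2su(s)\,ds\big)$. The top of the spectrum of its self-adjoint realization is
\begin{equation}\label{eq:rayleigh}
\lambda_\alpha:=\sup_{0\neq f\in C_c^\infty([0,\infty))}\frac{\int_0^\infty\big(-|f'|^2+(1+4du+2\rho u')f^2\big)\pi_\alpha\,d\rho}{\int_0^\infty f^2\pi_\alpha\,d\rho}.
\end{equation}

\subsection{Three-dimensional profiles}
The bound $\rho^2u<2$ and the rescaling $\alpha\to\infty$ below come from \cite[Section 2]{LP26}. We give full proofs, since we need somewhat more precise conclusions.

\begin{lemma}\label{lem:profile}
Let $d=3$ and $\alpha>0$. Then $u=u_\alpha$ is global, and $Q:=6u+2\rho u'$ satisfies
\[
u\asymp Q\asymp\jb\rho^{-2},\qquad|2Q+\rho Q'|\lesssim\jb\rho^{-4}.
\]
\end{lemma}
\begin{proof}
We have $(\rho^3u)'=\rho^2Q/2$ and $Q'=\rho(u-Q/2-2uQ)$. At a first zero of $Q$ we would have $u>0$ and $Q'>0$, so $Q$ and $u$ stay positive. Next,
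\[
\big(\rho^4e^{\rho^2/4}(u'+\rho u^2)\big)'=-\rho^4e^{\rho^2/4}u\,(1+u-\rho^2u/2).
\]
As long as $\rho^2u<2$, this gives $u'<-\rho u^2$ and $1/u>1/\alpha+\rho^2/2$. Hence $\rho^2u<2$ persists, $-3u<\rho u'<0$, and $u$ is global.

The function $p:=2u+\rho u'=(\rho^2u)'/\rho$ solves
\begin{equation}\label{eq:p}
p'+\frac\rho2p=-u'-\rho uQ.
\end{equation}
By variation of constants, $g'+\frac\rho2g=O(\rho^{-k})$ at infinity implies $g=O(\rho^{-k-1})$. Therefore $p=O(\rho^{-4})$, and for some $\ell\geq0$ we get $u=\ell\rho^{-2}+O(\rho^{-4})$ and $Q=2u+2p=2\ell\rho^{-2}+O(\rho^{-4})$. Since $\rho^3u$ increases, $\ell>0$. The right-hand side of \eqref{eq:p} now equals $2\ell(1-\ell)\rho^{-3}+O(\rho^{-5})$. Thus $p=4\ell(1-\ell)\rho^{-4}+O(\rho^{-6})$ and $p'=O(\rho^{-5})$. Finally, $2Q+\rho Q'=6p+2\rho p'$.
\end{proof}

\begin{prop}\label{prop:large}
Let $d=3$. Then $\lambda_\alpha\to\infty$ as $\alpha\to\infty$. Moreover, there is a non-zero smooth radial $\varphi\in L^2(\R^3)$ with $L_Q\varphi=\lambda_\alpha\varphi$.
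\end{prop}
\begin{proof}
By Lemma \ref{lem:profile}, conjugation with $(\rho^{-4}\pi_\alpha)^{1/2}$ turns $-L_\alpha$ into a radial Schr\"odinger operator on $\R^5$ with potential $\rho^2/16+O(1)$. Hence $\lambda_\alpha$ is an eigenvalue, with a smooth eigenfunction $f$ satisfying $\int(f^2+|f'|^2)\pi_\alpha<\infty$. We take $\varphi:=6f+2\rho f'$, the density whose reduced mass is $f$.

As $\alpha\to\infty$, the functions $\alpha^{-1}u_\alpha(\rho/\sqrt\alpha)$ converge in $C^1_{loc}([0,\infty))$ to the solution of
\[
\tilde u''+(4/\rho+2\rho\tilde u)\tilde u'+6\tilde u^2=0,\qquad\tilde u(0)=1,\quad\tilde u'(0)=0.
\]
In the variable $\log\rho$, the quantities $\xi:=\rho^2\tilde u$ and $\eta:=\rho^2(3\tilde u+\rho\tilde u')>0$ satisfy
\[
\dot\xi=\eta-\xi,\qquad\dot\eta=2\eta(1-\xi),\qquad\big((\xi-1)^2+\eta-\log\eta\big)^{\textstyle\cdot}=-2(\xi-1)^2.
\]
By LaSalle's principle, $(\xi,\eta)\to(1,1)$. Consequently $\tilde V:=12\tilde u+2\rho\tilde u'$ and $\tilde\pi:=\rho^4\exp\int_0^\rho2s\tilde u\,ds$ satisfy $R^2\tilde V(R\rho)\to8\rho^{-2}$ and $\tilde\pi(R\rho)/\tilde\pi(R)\to\rho^6$ as $R\to\infty$, locally uniformly in $\rho>0$.

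The sharp constant in the Hardy inequality $\int|g'|^2\rho^6\geq\frac{25}4\int g^2\rho^4$ is less than $8$. So there is $g\in C_c^\infty((0,\infty))$ such that $g_R:=g(\cdot/R)$ satisfies $\int(-|g_R'|^2+\tilde Vg_R^2)\tilde\pi>0$ for some large $R$. Testing \eqref{eq:rayleigh} with $g_R(\sqrt\alpha\,\cdot)$ gives $\liminf_{\alpha\to\infty}\lambda_\alpha/\alpha>0$.
\end{proof}

\subsection{Radial stability in high dimensions}
The next result is not used later. It shows that the approach of \cite{LP26}, which requires $\lambda_\alpha>0$, cannot be extended to $d\geq10$.

\begin{prop}\label{prop:radial}
If $d\geq10$, then $u_\alpha$ is global and $\lambda_\alpha\leq-1$ for every $\alpha>0$.
\end{prop}
\begin{proof}
In the variable $\log\rho$, the function $\xi:=\rho^2u$ solves
\[
\ddot\xi+(d-4+2\xi+\rho^2/2)\dot\xi=2(d-2)\xi(1-\xi).
\]
We claim that $0<\dot\xi<4\xi(1-\xi)$. This holds for small $\rho$, and as long as it holds $\xi$ cannot reach $1$. At a first point where $\dot\xi=0$ we would have $\ddot\xi>0$. At a first point where $\dot\xi=4\xi(1-\xi)$ we would have
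\[
\big(\dot\xi-4\xi(1-\xi)\big)^{\textstyle\cdot}=\dot\xi\,\big(6\xi-1-d/2-\rho^2/2\big)<0.
\]
Both are impossible. Hence $u$ is global and $p:=2u+\rho u'=\rho^{-2}\dot\xi$ is positive. Differentiating $t^{-1}u(r/\sqrt t)$ in time shows that $L_\alpha p=-p$. The numerator in \eqref{eq:rayleigh} therefore equals $-\int f^2\pi_\alpha-\int p^2|(f/p)'|^2\pi_\alpha$.
\end{proof}

\section{Spectral analysis on the cylinder}\label{sec:linear}
In Section \ref{ssec:spaces} we introduce the function spaces and collect general estimates. In Section \ref{ssec:semigroup} we describe the linearized semigroup in $\R^3$, and in Section \ref{ssec:liouville} we use it to study the linearization around $Q(y)$ in $\R^n$.

\subsection{Function spaces and functional inequalities}\label{ssec:spaces}
For a function $f$ and a vector field $F$ on $\R^3\times\R^m$, let
\[
[f](z):=\|f(\cdot,z)\|_{L^2(\R^3)},\qquad[F]_*(z):=\|F(\cdot,z)\|_{L^{4/3}(\R^3)+L^2(\R^3)}.
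\]
For $a\in\R$, the spaces $X_a$ and $Y_a$ are defined by the norms
\[
\|f\|_a:=\big\|\jb z^a[f]\big\|_{L^\infty(\R^m)},\qquad\|F\|_{Y_a}:=\big\|\jb z^a[F]_*\big\|_{L^\infty(\R^m)}.
\]
We denote by $X_a^\sym$ the subspace of functions depending only on $|y|$ and $|z|$. If $m=0$, the variable $z$ is absent and $X_a=L^2(\R^3)$. The spaces are complexified in spectral arguments.

\begin{lemma}\label{lem:basic}
Let $a\in\R$, $-\frac12<a'<m+\frac12$ and $0<t\leq T$. With constants depending on $a,a',T$,
\[
\|f\V[g]\|_{Y_{a+a'}}\lesssim\|f\|_a\|g\|_{a'},\qquad\|e^{t\Delta}f\|_a\lesssim\|f\|_a,\qquad\|\div e^{t\Delta}F\|_a\lesssim t^{-7/8}\|F\|_{Y_a}.
\]
\end{lemma}
\begin{proof}
Let $m\geq1$. By homogeneity,
\begin{equation}\label{eq:kernel}
\|\nabla K(\cdot,z)\|_{L^s(\R^3)}=C_s|z|^{-m-2+3/s},\qquad s>1.
\end{equation}
Young's inequality in $y$, with $s=\frac43$ for $|z|\leq1$ and $s=2$ for $|z|>1$, gives
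\[
\|\V[g](\cdot,z)\|_{L^4+L^\infty}\lesssim(k*[g])(z),\qquad k(z):=\min\big(|z|^{-m+1/4},|z|^{-m-1/2}\big).
\]
If $0\leq k\in L^1(\R^m)$ is $O(|z|^{-p})$ at infinity with $p>m$, and is locally bounded off the origin, then
\begin{equation}\label{eq:conv}
k*\jb\cdot^{-a'}\lesssim\jb z^{-a'}\qquad\text{for }m-p<a'<p.
\end{equation}
To see this, split the integral in $z'$ into $|z-z'|\leq\jb z/2$, $|z'|\geq2\jb z$, and the remaining region. H\"older's inequality now gives the first estimate. For $m=0$ one uses $\V:L^2\to L^6$ instead.

If $\mathcal G_t^n$ is the heat kernel of $\R^n$, then
\begin{equation}\label{eq:heat}
\|\nabla\mathcal G^n_t(\cdot,z)\|_{L^s(\R^3)}\lesssim t^{-\frac12-\frac32(1-\frac1s)}\mathcal G^m_{2t}(z).
\end{equation}
The third estimate follows by taking $s\in\{1,\frac43\}$, and the second one is similar.
\end{proof}

We say that $w$ is a \emph{solution with flux $F$} if
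\[
w(t)=e^{(t-t_0)\Delta}w(t_0)-\int_{t_0}^t\div e^{(t-s)\Delta}F(s)\,ds
\]
for all $t_0<t$ in its time interval. Thus \eqref{eq:KS} has flux $c\V[c]$, and its linearization around $c$ has flux $B(c,w)$. If $c\in L^\infty([t_0,t_1];X_0)$, then Lemma \ref{lem:basic} and Picard iteration show that the linearized equation is well posed in $L^\infty([t_0,t_1];X_a)$ for $-\frac12<a<m+\frac12$.

For $\re\mu>-\frac14$ we define
\[
R_\mu F:=-\int_0^1\div e^{(1-t)\Delta}\big[t^{\mu-3/2}F(\cdot/\sqrt t)\big]\,dt.
\]
If $a\geq0$ and $t\leq1$, the bracket has $Y_a$-norm at most $t^{\re\mu-3/4}\|F\|_{Y_a}$. So $R_\mu:Y_a\to X_a$ is bounded for every $a\geq0$, and it is holomorphic in $\mu$. By scaling,
\begin{equation}\label{eq:Rmu}
t^{\mu-1}(R_\mu F)(\cdot/\sqrt t)=-\int_0^t\div e^{(t-s)\Delta}\big[s^{\mu-3/2}F(\cdot/\sqrt s)\big]\,ds,\qquad t>0.
\end{equation}
In particular, if $\Phi=R_\mu B(U,\Phi)$, then $t^{\mu-1}\Phi(\cdot/\sqrt t)$ solves the linearization around $t^{-1}U(\cdot/\sqrt t)$, and $L_U\Phi=\mu\Phi$.

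We next discuss weak limits. For $\phi\in C_c^\infty(\R^n)$ we have $\int\V[g]\phi=-\int g\V[\phi]$ and $[\V[\phi]]\lesssim\jb z^{-m-1/2}$. Hence
\begin{equation}\label{eq:weak}
g_j\to g\text{ in }\mathscr D',\quad\sup_j\int\jb z^{-m-3/8}[g_j]\,dz<\infty\quad\Longrightarrow\quad\V[g_j]\to\V[g]\text{ in }\mathscr D'.
\end{equation}
This applies to bounded sequences in $X_0$, and it extends to time-dependent functions.

For $0<\eps\leq1$, we call a profile $U$ \emph{$\eps$-admissible} if
\[
|U|\leq C(\jb{\eps z}+|y|)^{-2},\qquad|\V[U]|\leq C(\jb{\eps z}+|y|)^{-1}.
\]
Then $[\jb y^{1/4}U]+\jb y^{1/4}|\V[U]|\lesssim\jb{\eps z}^{-1/4}$. For $0\leq a<m+\frac12$, the proof of Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:gain}
[\jb y^{1/4}B(U,g)]_*(z)\lesssim\jb{\eps z}^{-1/4}\jb z^{-a}\|g\|_a,
\end{equation}
with a constant depending on $C$ but not on $\eps$.

\begin{lemma}\label{lem:compact}
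The following hold.
\begin{itemize}
\item[$i$)] Suppose that $F_j\to0$ in $\mathscr D'((0,T)\times\R^n)$ and $[\jb y^{1/4}F_j(t)]_*\lesssim t^{-3/4}\jb z^M$ for some $M$. Then $[\int_0^T\div e^{(T-t)\Delta}F_j(t)\,dt]\to0$ locally uniformly in $z$.
\item[$ii$)] Let $U$ be $\eps$-admissible. Then $R_\mu B(U,\cdot)$ is compact on $X_a$ for $0\leq a<m+\frac12$. Moreover, the flow from time $1$ to time $t_1>1$ of the linearization around $t^{-1}U(\cdot/\sqrt t)$ differs from $e^{(t_1-1)\Delta}$ by a compact operator on $X_0$.
\end{itemize}
\end{lemma}
\begin{proof}
$i$) By Lemma \ref{lem:basic}, the times near $0$ or $T$ and the region $|x|>R$, with $R$ large, give contributions that are small in $X_{-M-1}$, uniformly in $j$. We may thus multiply $F_j$ by a smooth cutoff with compact support in $(0,T)\times\R^n$. The resulting integrals tend to zero locally uniformly in $x$ and have a common Gaussian bound.

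$ii$) Take a bounded sequence in $X_a$, or a bounded sequence of solutions in $L^\infty([1,t_1];X_0)$. Pass to a subsequence converging in $\mathscr D'$ and subtract the limit. By \eqref{eq:weak}, \eqref{eq:gain} and $i$), the corresponding Duhamel integrals tend to zero locally uniformly in $z$. By \eqref{eq:gain} they are bounded in $X_{a+1/4}$, respectively $X_{1/4}$. Hence they tend to zero in norm.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $c\in L^\infty([1,2];X_0)$ be a solution with flux $c\V[c]$. Then $c$ is smooth for $t>1$, and $\|c(2)\|_{L^\infty}+\|v(2)\|_{L^\infty}$ is bounded in terms of $\sup_t\|c(t)\|_0$. Solutions in $L^\infty([1,2];X_0)$ of the linearization around $c$ are likewise smooth and bounded at time $2$.
\end{lemma}
\begin{proof}
Let $g\in X_0\cap L_z^\infty L_y^p$ with $p\geq2$. The part $|x|>1$ of $\nabla K$ contributes a bounded function to $\V[g]$. The part $|x|\leq1$ lies in $L^1_zL^s_y$ for $s<\frac32$, so it contributes a function in $L_z^\infty L_y^r$ whenever $0\leq\frac1p-\frac1r<\frac13$. By \eqref{eq:heat}, Duhamel's formula then improves $L_z^\infty L_y^p$ to $L_z^\infty L_y^{p_1}$ on a shorter time interval, provided $p_1\geq p$ and $\frac1p+\frac1r-\frac1{p_1}<\frac13$. We apply this with
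\[
(p,r,p_1)=(2,5,\tfrac52),\quad(\tfrac52,10,4),\quad(4,\infty,\infty),
\]
and obtain the stated bounds. The map $(f,g)\mapsto f\V[g]$ is bounded on $X_0\cap L^\infty$ and commutes with translations. The usual parabolic bootstrap in this space therefore gives smoothness.
\end{proof}

The last estimate of this subsection is an Aronson-type bound, which uses only the size of the drift. Let $\mathcal P_t(x):=t^{-n/2}e^{-|x|/\sqrt t}$.

\begin{lemma}\label{lem:FP}
The positive and negative parts of a type I solution satisfy $c^\pm(t)\lesssim\mathcal P_t*c_0^\pm$. In particular, $|c_0|\lesssim|x|^{-2}$ implies $|c|\lesssim(t+|x|^2)^{-1}$, and $0\leq c_0\not\equiv0$ implies $c>0$.
\end{lemma}
\begin{proof}
The constant will depend only on $n$ and on $A:=\sup_tt^{1/2}\|v(t)\|_{L^\infty}$. By scaling and translation, it is thus enough to consider $(t,x)=(1,0)$. Kato's inequality gives $\partial_tc^\pm\leq\Delta c^\pm-\div(vc^\pm)$ in $\mathscr D'$. Testing with $\eta:=e^{-\jb x}$, we get
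\[
\frac d{dt}\int c^\pm\eta\lesssim(1+At^{-1/2})\int c^\pm\eta.
\]
By Definition \ref{def:typeI}, $\int c^\pm(t)\eta\to\int c_0^\pm\eta$ as $t\to0$. Hence $\sup_{t\leq1}\int c^\pm(t)\eta\lesssim\int c_0^\pm\eta$. On $[\frac12,1]\times B_1$ the drift is bounded by $2A$, and the local maximum principle for subsolutions \cite[Chapter VI]{Li96} gives $c^\pm(1,0)\lesssim\int_{1/2}^1\int_{B_1}c^\pm$. This proves the estimate. Strict positivity follows from the strong maximum principle.
\end{proof}

\subsection{The three-dimensional semigroup}\label{ssec:semigroup}
From now on we fix $\bar\lambda>0$, take $d=3$, and use Proposition \ref{prop:large} to fix $\alpha$ with $\lambda_\alpha>\bar\lambda+\frac m2+2$. Let $\bar c:=t^{-1}Q(|y|/\sqrt t)$ and let $\bar v:=-2t^{-1}u_\alpha(|y|/\sqrt t)\,y$ be its drift. By Lemma \ref{lem:profile}, $Q$ is admissible in $\R^3$.

For $g\in H:=L^2_{\mathrm{rad}}(\R^3)$, let $w$ solve the linearization around $\bar c$ with $w(1)=g$, and put $S(\tau)g:=e^\tau w(e^\tau,e^{\tau/2}\cdot)$. This is a strongly continuous semigroup on $H$, whose generator we denote by $L_Q$. The same formula with the heat flow gives an operator of norm at most $e^{\tau/4}$. By Lemma \ref{lem:compact}, the essential growth bound of $S$ is therefore at most $\frac14$.

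It follows from \cite[Corollary IV.2.11 and Theorem V.3.1]{EN00} that, for each $\gamma>\frac14$, the spectrum of $L_Q$ in $\{\re\lambda\geq\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and that the following dichotomy holds. Call $\gamma>\frac14$ \emph{regular} if it is not the real part of an eigenvalue. Then the spectral projection $P_\gamma$ associated with $\{\re\lambda>\gamma\}$ satisfies, for some $\kappa>0$,
\begin{equation}\label{eq:dichotomy}
\|S(\tau)(1-P_\gamma)\|\lesssim e^{(\gamma-\kappa)\tau},\qquad\|S(-\tau)P_\gamma\|\lesssim e^{-(\gamma+\kappa)\tau},\qquad\tau\geq0.
\end{equation}
Here $S$ is extended to a group on the range of $P_\gamma$. For $\re\lambda>\frac14$ we also have
\begin{equation}\label{eq:eigen}
\ker(L_Q-\lambda)=\ker\big(1-R_\lambda B(Q,\cdot)\big)\qquad\text{in }H.
\end{equation}
Indeed, this follows from \eqref{eq:Rmu}, because $t^{\lambda-1}g(\cdot/\sqrt t)\to0$ in $H$ as $t\to0$.

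We fix an eigenvalue $\lambda_0$ with maximal real part $\Lambda\geq\lambda_\alpha$, and a number $\beta\in(\frac12,\frac34)$ such that $\beta/2$ is regular. We set
\[
\mu_0:=\lambda_0-\frac m2,\qquad N:=\rank P_{\beta/2}.
\]
By density, we can fix an $N$-dimensional space $\mathcal E$ of real radial functions in $C_c^\infty(\R^3)$ on which $P_{\beta/2}$ is injective.

\subsection{A Liouville theorem}\label{ssec:liouville}
Let $m\geq1$. The integral of $\nabla K$ over $z$ is the corresponding kernel of $\R^3$. Thus three-dimensional solutions, of \eqref{eq:KS} or of its linearization, are $z$-independent solutions in $\R^n$. We regard $Q$ as an element of $X_0$ and set $\T_0^\mu:=1-R_\mu B(Q,\cdot)$.

\begin{prop}\label{prop:liouville}
The following hold.
\begin{itemize}
\item[$i$)] The kernel of $\T_0^0$ in $X_\beta^\sym$ has dimension at most $N$.
\item[$ii$)] If $|\mu-\mu_0|<\frac1{16}$ and $\mu+\frac m2$ is not an eigenvalue of $L_Q$, then $\T_0^\mu$ is injective on $X^\sym_{m+1/4}$.
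\item[$iii$)] $\T_0^{\mu_0}$ is not surjective on $X^\sym_{m+1/4}$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\mathcal N$ be the kernel in $i$), with $\mu=0$, or the kernel in $ii$). Let $\mathscr S_0$ be the space of functions $\psi$ on $\R^m$ with $\hat\psi\in C_c^\infty(\R^m\setminus\{0\})$. For $\Phi\in\mathcal N$ and $\psi\in\mathscr S_0$ define
\[
\omega_\psi(\tau)(y,z):=e^{\mu\tau}\int_{\R^m}\psi(z-z')\Phi(y,e^{-\tau/2}z')\,dz'.
\]
We let $S$ and $P_\gamma$ act in the variable $y$, and we often omit the subscript $\psi$. Constants may depend on $\psi$ and $\Phi$.

\emph{Step 1: Low frequencies follow the three-dimensional flow.} We claim that
\begin{equation}\label{eq:low}
\|\omega(\tau+\theta)-S(\theta)\omega(\tau)\|_0\lesssim e^{\tau/8}\|\omega(\tau)\|_0,\qquad\tau\leq0,\quad0\leq\theta\leq1.
\end{equation}
The linearization around $\bar c$ is invariant under scaling and under translations in $z$. It is solved by $t^{\mu-1}\Phi(\cdot/\sqrt t)$, hence by the convolution $w$ of this function with $\psi$ in $z$, and hence by $\tilde w(t,y,z):=e^\tau w(e^\tau t,e^{\tau/2}y,z_0+e^{\tau/2}z)$ for any $z_0$. We have
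\[
\tilde w(1,y,z)=\omega(\tau)(y,z_0+e^{\tau/2}z),\qquad e^\theta\tilde w(e^\theta,e^{\theta/2}y,0)=\omega(\tau+\theta)(y,z_0).
\]
Since $\hat\psi$ has compact support, Bernstein's inequality gives $\|\nabla_z\omega(\tau)\|_0\lesssim\|\omega(\tau)\|_0$. Using $\min(1,s)\leq s^{1/4}$, we see that $\tilde w(1)$ differs from the $z$-independent function $\omega(\tau)(\cdot,z_0)$ by $O(e^{\tau/8}\|\omega(\tau)\|_0)$ in $X_{-1/4}$. Well-posedness in $X_{-1/4}$ on $[1,e]$, followed by evaluation at $z=0$, proves \eqref{eq:low}.

\emph{Step 2: Asymptotic integration.} Let $\mathcal N_\gamma$ be the space of those $\Phi\in\mathcal N$ for which $\|\omega_\psi(\tau)\|_0=O(e^{\gamma\tau})$ as $\tau\to-\infty$, for all $\psi\in\mathscr S_0$. Take regular values $\gamma<\gamma'$ with $\gamma'<\gamma+\frac18$, and put $P:=P_\gamma-P_{\gamma'}$. For $\Phi\in\mathcal N_\gamma$, \eqref{eq:dichotomy} and \eqref{eq:low} show that the oscillation of $S(-\tau)P\omega_\psi(\tau)$ over $[\tau,\tau+1]$ is $O(e^{(\gamma+1/8-\gamma')\tau})$. Thus the limit
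\[
A_\psi:=\lim_{\tau\to-\infty}S(-\tau)P\omega_\psi(\tau)
\]
exists in $X_0$.

We claim that $\Phi\in\mathcal N_{\gamma'}$ if $A_\psi=0$ for all $\psi$. Let $r(\tau):=\omega(\tau)-S(1)\omega(\tau-1)$, which is $O(e^{(\gamma+1/8)\tau})$. For every integer $k\geq1$,
\begin{align*}
(1-P_{\gamma'})\omega(\tau)&=S(k)(1-P_\gamma)\omega(\tau-k)+S(k)P\omega(\tau-k)+\sum_{i=0}^{k-1}S(i)(1-P_{\gamma'})r(\tau-i),\\
P_{\gamma'}\omega(\tau)&=S(-k)P_{\gamma'}\omega(\tau+k)-\sum_{i=1}^kS(-i)P_{\gamma'}r(\tau+i).
\end{align*}
In the first line let $k\to\infty$: the first two terms vanish, by \eqref{eq:dichotomy} and because $A_\psi=0$. In the second line take $k=\lfloor-\tau\rfloor$. By \eqref{eq:dichotomy}, all the remaining terms are $O(e^{\gamma'\tau})$, as claimed.

\emph{Step 3: Counting dimensions.} The map $\Theta:\hat\psi\mapsto A_\psi(\cdot,0)$ is a pointwise limit of distributions. It is therefore a distribution on $\R^m\setminus\{0\}$, with values in the finite-dimensional range of $P$. Since $\mathscr S_0$ is translation invariant, $\Theta=0$ implies $A_\psi=0$ for all $\psi$.

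By the symmetry of $\Phi$, $\Theta$ is $O(m)$-invariant. If $\hat\psi_\sigma:=\hat\psi(e^{-\sigma/2}\cdot)$, a change of variables gives $\omega_{\psi_\sigma}(\tau)(\cdot,0)=e^{-\mu\sigma}\omega_\psi(\tau+\sigma)(\cdot,0)$, whence
\[
\Theta(\hat\psi_\sigma)=e^{-\mu\sigma}S(\sigma)\Theta(\hat\psi).
\]
So $|\zeta|^{m+2\mu}S(-2\log|\zeta|)\Theta(\zeta)$ is $O(m)$-invariant and homogeneous of degree zero, that is, it is a constant vector. This vector depends linearly on $\Phi$, and Step 2 gives $\dim(\mathcal N_\gamma/\mathcal N_{\gamma'})\leq\rank P_\gamma-\rank P_{\gamma'}$.

Suppose now that $e^\gamma>\|S(1)\|+1$ and $\Phi\in\mathcal N_\gamma$. For $\tau$ sufficiently negative, \eqref{eq:low} gives
\[
\|\omega(\tau)\|_0\leq(\|S(1)\|+1)^k\|\omega(\tau-k)\|_0\to0\qquad\text{as }k\to\infty.
\]
Using \eqref{eq:low} again, $\omega_\psi(0)=0$ for every $\psi$. The Fourier transform of $\Phi$ in $z$ is then supported at the origin, so $\Phi$ is a polynomial in $z$ when tested in $y$. As $[\Phi]\to0$ at infinity, $\Phi=0$. Summing over a finite chain of regular values, we conclude that
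\begin{equation}\label{eq:count}
\dim\mathcal N_\gamma\leq\rank P_\gamma\qquad\text{for every regular }\gamma.
\end{equation}

\emph{Step 4: Conclusion.} In case $i$) we have $[\Phi](e^{-\tau/2}z')\lesssim e^{\beta\tau/2}|z'|^{-\beta}$, with $\beta<m$. Thus $\mathcal N=\mathcal N_{\beta/2}$, and \eqref{eq:count} applies.

For $\Phi\in X^\sym_{m+1/4}$ let $\bar\Phi:=\int\Phi\,dz\in H$. Fubini's theorem gives
\begin{equation}\label{eq:marginal}
\int\T_0^\mu\Phi\,dz=\bar\Phi-R_{\mu+m/2}B(Q,\bar\Phi),
\end{equation}
with the three-dimensional operators on the right. If $\mu=\mu_0$, the operator on the right is not injective by \eqref{eq:eigen}, hence not surjective by Lemma \ref{lem:compact}. Since integration in $z$ maps $X^\sym_{m+1/4}$ onto $H$, this proves $iii$).

In case $ii$), \eqref{eq:eigen} and \eqref{eq:marginal} give $\bar\Phi=0$ for every $\Phi\in\mathcal N$. Therefore
\[
\omega_\psi(\tau)=e^{(\mu+m/2)\tau}\int\big(\psi(z-e^{\tau/2}z')-\psi(z)\big)\Phi(y,z')\,dz'.
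\]
The difference in the integrand is $O(e^{\tau/16}|z'|^{1/8})$, and $|z'|^{1/8}[\Phi]$ is integrable. So $\mathcal N=\mathcal N_\gamma$ with $\gamma=\re\mu+\frac m2+\frac1{16}>\Lambda$. For this value, $P_\gamma=0$.
\end{proof}

\section{Non-radial expanders and their instability}\label{sec:expanders}
In this section we prove Theorem \ref{thm:instability}. We first estimate the error of \eqref{eq:ansatz}, then prove linear estimates uniform in $\eps$, and apply them twice: to construct an expander, and to find its unstable eigenvalue. Until Section \ref{ssec:proof.instability} we assume $m\geq1$ and $0<\eps\leq\frac12$, and implicit constants are independent of $\eps$.

\subsection{The approximate expander}
We identify $\R^3$ and $\R^m$ with subspaces of $\R^n$ and set $V_\eps(y,z):=\bar v(\jb{\eps z}^2,y)$. By the equation for $\bar c$, the function $\bar c_\eps$ is a solution with flux $\bar c_\eps\V[\bar c_\eps]-t^{-3/2}E_\eps(\cdot/\sqrt t)$, where
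\[
E_\eps:=Q_\eps\,(\V[Q_\eps]-V_\eps)-\nabla_zQ_\eps.
\]

\begin{lemma}\label{lem:approx}
The profile $Q_\eps$ is $\eps$-admissible, uniformly in $\eps$. Moreover,
\[
|\V[Q_\eps]-V_\eps|\lesssim\eps\jb{\eps z}^{-1},\qquad\|E_\eps\|_{Y_\beta}\lesssim\eps^{1-\beta}.
\]
\end{lemma}
\begin{proof}
Let $\sigma:=\jb{\eps z}$. The bound on $2Q+\rho Q'$ in Lemma \ref{lem:profile} gives $\|\nabla_zQ_\eps(\cdot,z)\|_{L^p}\lesssim\eps\sigma^{-3+3/p}$ for $p\geq1$. Write
\[
(\V[Q_\eps]-V_\eps)(y,z)=\iint\nabla K(y-y',z')\big(Q_\eps(y',z-z')-Q_\eps(y',z)\big)\,dy'dz'.
\]
For $|z'|\leq\sigma$ we have $\jb{\eps(z-z')}\asymp\sigma$, and the difference is $O(\eps\sigma^{-9/4}|z'|)$ in $L^4(\R^3)$. For all $z'$ it is $O(\eps|z'|)$ in $L^1(\R^3)$. By \eqref{eq:kernel} with $s=\frac43$ and $s=\infty$, the integral is bounded by a multiple of
\[
\eps\sigma^{-9/4}\int_{|z'|\leq\sigma}|z'|^{-m+5/4}dz'+\eps\int_{|z'|>\sigma}|z'|^{-m-1}dz'\lesssim\eps\sigma^{-1}.
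\]
In particular $|\V[Q_\eps]|\lesssim\sigma^{-1}$. From $Q_\eps\asymp(\sigma+|y|)^{-2}$ we also get $|\V[Q_\eps]|\lesssim\int|y-y'|^{-2}\jb{y'}^{-2}dy'\lesssim\jb y^{-1}$, which proves admissibility. Finally, $[Q_\eps]\lesssim\sigma^{-1/2}$, so $[E_\eps]_*\lesssim\eps\sigma^{-3/2}\leq\eps^{1-\beta}\jb z^{-\beta}$.
\end{proof}

\subsection{Uniform linear estimates}
To each $b\in\mathcal E$ we associate a correction of the initial datum, homogeneous of degree $-2$, and its heat extension:
\[
(d_\eps b)(y,z):=\frac{\eps^\beta}{\eps^2|z|^2}\,b\Big(\frac y{\eps|z|}\Big),\qquad D_\eps b:=e^\Delta d_\eps b.
\]
Then $e^{t\Delta}d_\eps b=t^{-1}(D_\eps b)(\cdot/\sqrt t)$. Writing $\|b\|$ for the norm of $H$,
\begin{equation}\label{eq:D}
[d_\eps b]=\eps^{\beta-1/2}|z|^{-1/2}\|b\|,\qquad\|D_\eps b\|_{1/2}\lesssim\eps^{\beta-1/2}\|b\|.
\end{equation}
We study the operator
\[
\T_\eps^\mu(\Phi,b):=\Phi-R_\mu B(Q_\eps,\Phi+D_\eps b),\qquad\Phi\in X_a^\sym,
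\]
in two settings:
\[
\text{(A)}\quad a=\beta,\quad\mu=0,\quad b\in\mathcal E;\qquad\qquad\text{(B)}\quad a=m+\tfrac14,\quad|\mu-\mu_0|\leq\tfrac1{16},\quad b=0.
\]
Let $\delta:=\frac34-\beta>0$. Since $\eps^{\beta-1/2}\jb z^{-1/2}\leq\jb{\eps z}^{\beta-1/2}\jb z^{-\beta}$, in both settings \eqref{eq:gain} and \eqref{eq:D} give
\begin{equation}\label{eq:flux}
[\jb y^{1/4}B(Q_\eps,\Phi+D_\eps b)]_*\lesssim\jb{\eps z}^{-\delta}\jb z^{-a}(\|\Phi\|_a+\|b\|).
\end{equation}
In particular, $\T^\mu_\eps$ is bounded with values in $X_a^\sym$.

\begin{prop}\label{prop:limit}
In either setting, let $\eps_j\to0$, $\mu_j\to\mu$ and $b_j\to b$. Suppose that $\Phi_j$ is bounded in $X_a^\sym$, that $\Phi_j\to\Phi$ in $\mathscr D'$, and that $\T_{\eps_j}^{\mu_j}(\Phi_j,b_j)\to f$ in $X_a$. Then $\T_0^\mu\Phi=f$. If in addition $\Phi=0$, then $\|\Phi_j\|_a\to0$ and $b=0$.
\end{prop}
\begin{proof}
Set $\Psi_j:=\Phi_j+D_{\eps_j}b_j$ and $G_j:=B(Q_{\eps_j},\Psi_j)$. By Lemma \ref{lem:approx}, $Q_{\eps_j}\to Q$ and $\V[Q_{\eps_j}]\to\V[Q]$ locally uniformly. By \eqref{eq:weak} and \eqref{eq:D}, it follows that $G_j\to B(Q,\Phi)$ in $\mathscr D'$. As $G_j$ is bounded in $Y_a$, we get $\T_0^\mu\Phi=f$.

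From now on $\Phi=0$, and hence $f=0$. The number $\gamma:=\re\mu+\frac a2$ is regular: it equals $\beta/2$ in (A), and exceeds $\Lambda$ in (B).

\emph{Step 1: Translated limits.} Let $z_j\in\R^m$ satisfy $\eps_j^2|z_j|^2\to t_*\in[0,\infty)$, and define
\[
w_j(t,y,z):=\jb{z_j}^at^{\mu_j-1}\Psi_j\Big(\frac{(y,z_j+z)}{\sqrt t}\Big),\qquad F_j(t,y,z):=\jb{z_j}^at^{\mu_j-3/2}G_j\Big(\frac{(y,z_j+z)}{\sqrt t}\Big).
\]
Thus $F_j=B(\bar c_{\eps_j}(t,\cdot,z_j+\cdot),w_j)$. Since $\eps_j\jb{z_j}$ is bounded, \eqref{eq:D} and \eqref{eq:flux} give, on bounded time intervals,
\begin{equation}\label{eq:translated}
[w_j(t)]\lesssim t^{-1/4}\sum_{a'\in\{a,1/2\}}\frac{\jb{z_j}^{a'}}{\jb{z_j+z}^{a'}},\qquad[\jb y^{1/4}F_j(t)]_*\lesssim t^{-3/4}\jb z^a.
\end{equation}
Along a subsequence, $w_j\to w$ in $\mathscr D'((0,\infty)\times\R^n)$. By \eqref{eq:conv}, $\V[w_j]$ is bounded in $L^2_{loc}$. By \eqref{eq:conv} with $p=m+\frac38$, the hypothesis of \eqref{eq:weak} holds. The translated coefficients $\bar c_{\eps_j}$ and $\V[\bar c_{\eps_j}]$ converge locally uniformly to $\bar c(t+t_*,y)$ and $\bar v(t+t_*,y)$. Therefore
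\begin{equation}\label{eq:Flimit}
F_j\to B(\bar c(t+t_*),w)\qquad\text{in }\mathscr D'((0,\infty)\times\R^n).
\end{equation}

\emph{Step 2: The limits vanish.} If $z_j$ is bounded, then $w=0$ because $\Psi_j\to0$ in $\mathscr D'$. Suppose that $|z_j|\to\infty$. As a function of $(t,y,z_j+z)$, $w_j$ is parabolically homogeneous, and radial in the last variable. Euler's identity gives
\[
\nabla_zw_j=\frac{z_j+z}{|z_j+z|^2}\big(2\mu_j-2-2t\partial_t-y\cdot\nabla_y\big)w_j\to0\qquad\text{in }\mathscr D'.
\]
So $w$ is independent of $z$, and it is radial in $y$.

By \eqref{eq:D}, the contribution of $D_{\eps_j}b_j$ to $w_j$ converges to $e^{t\Delta}w_0$, where $w_0:=t_*^{\beta/2-1}b(y/\sqrt{t_*})$ if $t_*>0$, and $w_0:=0$ if $t_*=0$. For the contribution of $\Phi_j$ we use $\|\Phi_j-R_{\mu_j}G_j\|_a\to0$ together with \eqref{eq:Rmu}, \eqref{eq:translated} and \eqref{eq:Flimit}. We obtain
\[
w(t)=e^{t\Delta}w_0-\int_0^t\div e^{(t-s)\Delta}B\big(\bar c(s+t_*),w(s)\big)\,ds.
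\]
Moreover $\jb{z_j}^a\jb{(z_j+z)/\sqrt t}^{-a}\to t^{a/2}$, so the bound on $\|\Phi_j\|_a$ yields
\[
\|w(t)-e^{t\Delta}w_0\|_H\lesssim t^{\gamma-1/4}\qquad\text{for all }t>0.
\]
It follows that $\omega(\tau):=e^\tau w(e^\tau-t_*,e^{\tau/2}\cdot)$, defined for $e^\tau\geq t_*$, is an orbit of $S$ with $\|\omega(\tau)\|_H\lesssim e^{\gamma\tau}$.

By \eqref{eq:dichotomy}, $P_\gamma\omega(\tau)=S(-k)P_\gamma\omega(\tau+k)\to0$ as $k\to\infty$, so $P_\gamma\omega\equiv0$. If $t_*=0$, then also $\omega(\tau)=S(k)(1-P_\gamma)\omega(\tau-k)\to0$, so $w=0$. If $t_*>0$, then $\omega(\log t_*)=t_*^{\beta/2}b$. In (A) the choice of $\mathcal E$ gives $b=0$, and in (B) this holds by assumption. So again $w=0$. Taking $|z_j|=1/\eps_j$, we have shown in particular that $b=0$.

\emph{Step 3: Strong convergence.} Suppose that $\|\Phi_j\|_a\not\to0$. Along a subsequence, there are points $z_j$ at which $\jb{z_j}^a[R_{\mu_j}G_j](z_j)$ is bounded away from zero. By \eqref{eq:flux}, $\|R_{\mu_j}G_j\|_{a+\delta}\lesssim\eps_j^{-\delta}$, so $\eps_j|z_j|$ is bounded. After extracting a further subsequence, Steps 1 and 2 show that $F_j\to0$ in $\mathscr D'$. By \eqref{eq:translated} and Lemma \ref{lem:compact},
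\[
\jb{z_j}^a[R_{\mu_j}G_j](z_j)=\Big[\int_0^1\div e^{(1-t)\Delta}F_j(t)\,dt\Big](0)\to0,
\]
a contradiction.
\end{proof}

\subsection{Existence of non-radial expanders}

\begin{prop}\label{prop:expander}
For all small $\eps$ there is an expander $\Xi_\eps\in X_0^\sym$ with $\|\Xi_\eps-Q_\eps\|_0\lesssim\eps^{1-\beta}$. The function $t^{-1}\Xi_\eps(x/\sqrt t)$ is a type I solution whose initial datum is homogeneous of degree $-2$, and is continuous and positive off the origin. Moreover, $\Xi_\eps$ is positive and $1$-admissible, with a constant depending on $\eps$.
\end{prop}
\begin{proof}
\emph{Step 1: The linear problem.} We work with real functions in setting (A). By Proposition \ref{prop:liouville} $i$), there is a map $\Pi:X_\beta^\sym\to\R^N$, given by pairing with $N$ test functions, which is injective on $\ker\T_0^0$. We claim that for small $\eps$
\[
\|\Phi\|_\beta+\|b\|\lesssim\|\T_\eps^0(\Phi,b)\|_\beta+|\Pi\Phi|.
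\]
Otherwise there is a normalized sequence $(\Phi_j,b_j)$, with $\eps_j\to0$, along which the right-hand side tends to zero. By Proposition \ref{prop:limit}, any limit point of $\Phi_j$ in $\mathscr D'$ lies in $\ker\T_0^0\cap\ker\Pi=\{0\}$. The second part of that proposition then contradicts the normalization.

By Lemma \ref{lem:compact} and since $\dim\mathcal E=N$, the operator $(\T_\eps^0,\Pi):X_\beta^\sym\times\mathcal E\to X_\beta^\sym\times\R^N$ is Fredholm of index zero. It is therefore invertible, uniformly in $\eps$.

\emph{Step 2: The nonlinear problem.} With $\Psi:=\Phi+D_\eps b$, consider the system
\[
\T_\eps^0(\Phi,b)=R_0\big(E_\eps+\Psi\V[\Psi]\big),\qquad\Pi\Phi=0.
\]
We have $\|\Psi\|_{1/2}\lesssim\|\Phi\|_\beta+\|b\|$, and the bilinear term maps $X_{1/2}\times X_{1/2}$ into $Y_1\subset Y_\beta$. By Lemma \ref{lem:approx} and the contraction principle, there is a solution with $\|\Phi\|_\beta+\|b\|\lesssim\eps^{1-\beta}$. Set $\Xi_\eps:=Q_\eps+\Psi$. By \eqref{eq:Rmu}, the function
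\[
c(t):=t^{-1}\Xi_\eps(\cdot/\sqrt t)=\bar c_\eps(t)+e^{t\Delta}d_\eps b+t^{-1}\Phi(\cdot/\sqrt t)
\]
is a solution with flux $c\V[c]$ for $t>0$. By Lemma \ref{lem:smooth}, $\Xi_\eps$ is smooth, and $\Xi_\eps$ and $\V[\Xi_\eps]$ are bounded.

\emph{Step 3: The initial datum.} We have $[t^{-1}\Phi(\cdot/\sqrt t)]\lesssim t^{\beta/2-1/4}|z|^{-\beta}$ with $\frac12<\beta<m$. So this term tends to zero in $L^1(B_1(x))$, uniformly in $x$. The other two terms are bounded by $C_\eps|x|^{-2}$. Hence $c$ is a type I solution with initial datum $\bar c(\eps^2|z|^2,y)+d_\eps b$.

This datum is homogeneous of degree $-2$. It extends continuously to $\R^n\setminus\{0\}$, because $\rho^2Q(\rho)\to2\ell$ and $b$ has compact support. Finally,
\[
\bar c(\eps^2|z|^2,y)\asymp(\eps^2|z|^2+|y|^2)^{-1},\qquad|d_\eps b|\lesssim\eps\,(\eps^2|z|^2+|y|^2)^{-1},
\]
so it is positive for small $\eps$. Lemma \ref{lem:FP} gives $0<\Xi_\eps\leq C_\eps\jb x^{-2}$, which implies $|\V[\Xi_\eps]|\leq C_\eps\jb x^{-1}$.
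\end{proof}

\subsection{Proof of Theorem \ref{thm:instability}}\label{ssec:proof.instability}
We first find an expander $\Xi$, a number $\mu$ and a function $\Phi$ such that
\begin{equation}\label{eq:unstable}
\re\mu>\bar\lambda+1,\qquad0\neq\Phi\in X_{m+1/4},\qquad\Phi=R_\mu B(\Xi,\Phi).
\end{equation}
If $m=0$, we take $\Xi=Q$, $\mu=\lambda_\alpha$ and $\Phi=\varphi$, and use \eqref{eq:eigen}. In this case the initial datum is $2\ell|x|^{-2}$.

Let $m\geq1$. Choose $r\in(0,\frac1{16})$ such that $L_Q$ has no eigenvalue on the circle $|\lambda-\lambda_0|=r$. On $X^\sym_{m+1/4}$ consider the operators
\[
\mathcal M_\eps(\mu):=1-R_\mu B(\Xi_\eps,\cdot),\qquad|\mu-\mu_0|\leq r.
\]
They are holomorphic in $\mu$, and Fredholm of index zero by Lemma \ref{lem:compact}. By Lemma \ref{lem:basic}, they differ from $\T_\eps^\mu(\cdot,0)$ by $O(\eps^{1-\beta})$ in norm. Arguing by contradiction as above, Propositions \ref{prop:limit} and \ref{prop:liouville} $ii$) give
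\[
\|\mathcal M_\eps(\mu)^{-1}\|\lesssim1\qquad\text{for }|\mu-\mu_0|=r\text{ and small }\eps.
\]
Suppose that, for a sequence $\eps_j\to0$, the operator $\mathcal M_{\eps_j}(\mu)$ is injective for every $\mu$ in the disc. Its inverse is then holomorphic, and the maximum modulus principle gives $\|\mathcal M_{\eps_j}(\mu_0)^{-1}\|\lesssim1$. Given $f\in X^\sym_{m+1/4}$, we apply Proposition \ref{prop:limit} to a subsequence of $\mathcal M_{\eps_j}(\mu_0)^{-1}f$ and find that $f$ is in the range of $\T_0^{\mu_0}$. This contradicts Proposition \ref{prop:liouville} $iii$). Hence \eqref{eq:unstable} holds for $\Xi=\Xi_\eps$ with $\eps$ small, which we now fix.

By \eqref{eq:Rmu} and Lemma \ref{lem:smooth}, $\Phi$ is smooth and bounded, and $L_\Xi\Phi=\mu\Phi$. It remains to show that $\Phi\in L^1(\R^n)$. Since $\re\mu>1$, $R_\mu$ is bounded on every $L^p(\R^n)$. Since $\Xi\in L^{2n/3}$ and $\V[\Xi]\in L^{2n}$, the H\"older and Hardy-Littlewood-Sobolev inequalities show that $B(\Xi,\cdot)$ maps $L^p$ into $L^{p_1}$, provided $1\leq p_1<p\leq2$ and $\frac1{p_1}=\frac1p+\frac1{2n}$. Starting from $X_{m+1/4}\subset L^2(\R^n)$, we reach $L^1(\R^n)$ after $n$ applications of \eqref{eq:unstable}. \qed

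\section{Ancient solutions and localization}\label{sec:ancient}
Let $\Xi$, $\mu$ and $\Phi$ be as in \eqref{eq:unstable}. We set $c^\star:=t^{-1}\Xi(x/\sqrt t)$ and let $c_0^\star$ be its initial datum. In this section we construct solutions which approach $\Xi$ in similarity variables as $t\to0$ and have a prescribed, perturbed initial datum. We then prove the remaining results of the introduction. No symmetry is imposed from now on.

\subsection{Construction of ancient solutions}

\begin{prop}\label{prop:ancient}
Let $|h_0|\lesssim\jb x^{-2}$ and $h(t):=e^{t\Delta}h_0$. There exist $T>0$, $\gamma>\frac14$ and a continuum of distinct functions $w$ such that $\|w(t)\|_0\lesssim t^{\gamma-1/4}$ and $c:=c^\star+h+w$ is a solution with flux $c\V[c]$ on $(0,T]$.
\end{prop}
\begin{proof}
\emph{Step 1: Reduction to a recurrence.} The function $w$ must be a solution with flux
\[
B(c^\star,w)+B(h,w)+w\V[w]+g,\qquad g:=B(c^\star,h)+h\V[h].
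\]
For $t\leq1$ we have $|h|\lesssim\jb x^{-2}$ and $|\V[h]|\lesssim\jb x^{-1}$, and hence $|g|\lesssim(t+|x|^2)^{-1}$.

Let $t_j:=e^{-j}$ and $W_j:=t_jw(t_j,\sqrt{t_j}\,\cdot)$. We rescale the interval $[t_j,t_{j-1}]$ to $[1,e]$. This leaves $c^\star$ unchanged, while $h$ and $g$ become
\[
t_jh(t_jt,\sqrt{t_j}\,x)=O(e^{-j/4})\ \text{ in }X_0,\qquad t_j^{3/2}g(t_jt,\sqrt{t_j}\,x)=O(e^{-j/2})\ \text{ in }Y_0.
\]
Let $\eta>0$ be small and $j$ large. We invert the linearization around $c^\star$ and apply Lemma \ref{lem:basic} and the contraction principle. For $\|W_j\|_0\leq\eta$, this gives a solution on $[1,e]$ of size $O(\|W_j\|_0+e^{-j/2})$ in $X_0$. Consecutive pieces match exactly when
\begin{equation}\label{eq:recurrence}
W_{j-1}=\mathsf SW_j+\mathsf N_j(W_j).
\end{equation}
Here $\mathsf S$ is the linearized flow from time $1$ to time $e$, followed by $f\mapsto ef(\sqrt e\,\cdot)$. On the ball of radius $\eta$ the remainder satisfies
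\begin{equation}\label{eq:Nj}
\|\mathsf N_j(0)\|_0\lesssim e^{-j/2},\qquad\|\mathsf N_j(W)-\mathsf N_j(W')\|_0\lesssim(\eta+e^{-j/4})\|W-W'\|_0.
\end{equation}

\emph{Step 2: The fixed point.} By Lemma \ref{lem:compact}, $\mathsf S$ is a compact perturbation of an operator of norm at most $e^{1/4}$ on $X_0$. Outside the disc of that radius, its spectrum thus consists of isolated eigenvalues of finite multiplicity. By \eqref{eq:unstable}, $e^\mu$ is one of them.

Choose $\gamma\in(\frac14,\frac12)$ such that the circle of radius $e^\gamma$ does not meet the spectrum. The spectral projection $\mathsf P$ associated with the exterior of this circle is real and non-zero, and for some $\kappa>0$
\[
\|\mathsf S^k(1-\mathsf P)\|\lesssim e^{(\gamma-\kappa)k},\qquad\|\mathsf S^{-k}\mathsf P\|\lesssim e^{-(\gamma+\kappa)k},\qquad k\geq0.
\]
Given $J\in\mathbb N$ and a real $p$ in the range of $\mathsf P$, consider the system
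\[
W_j=\mathsf S^{J-j}p-\sum_{i=J+1}^j\mathsf S^{i-1-j}\mathsf P\,\mathsf N_i(W_i)+\sum_{i>j}\mathsf S^{i-1-j}(1-\mathsf P)\mathsf N_i(W_i),\qquad j\geq J.
\]
We use the norm $\sup_{j\geq J}e^{\gamma(j-J)}\|W_j\|_0$ on sequences. By \eqref{eq:Nj} and since $\gamma<\frac12$, the right-hand side has norm $O(\|p\|_0+e^{-J/2})$ at the zero sequence. On the ball of radius $\eta$ its Lipschitz constant is $O(\eta+e^{-J/4})$. Fix $\eta$ small and then $J$ large. For every sufficiently small $p$ there is a fixed point, and it satisfies \eqref{eq:recurrence} for $j>J$.

Joining the pieces gives $w$ on $(0,T]$ with $T:=t_J$, and $t^{1/4}\|w(t)\|_0\lesssim t^\gamma$. Since $\mathsf PW_J=p$, different values of $p$ give different functions $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We apply Proposition \ref{prop:ancient} with $h_0:=c_0-c_0^\star$. Each resulting $c$ satisfies $\|c(t)\|_0\lesssim t^{-1/4}$, and this bound is scale invariant. By Lemma \ref{lem:smooth}, $c$ is smooth and $t\|c(t)\|_{L^\infty}+t^{1/2}\|v(t)\|_{L^\infty}\lesssim1$. As $\|w(t)\|_0\to0$, $c$ is a type I solution with initial condition $c_0$. Since $|c_0|\lesssim|x|^{-2}$, claims $i$) and $ii$) follow from Lemma \ref{lem:FP}.

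Suppose now that $c_0\in L^q(\R^n)$. By the same lemma, $|c(t)|\lesssim\mathcal P_t*|c_0|$, and the right-hand side converges in $L^q$ as $t\to0$. Together with the convergence in $L^1_{loc}$, Vitali's theorem gives $c(t)\to c_0$ in $L^q$. Furthermore $\|(vc)(s)\|_{L^q}\lesssim s^{-1/2}$, so the integral in \eqref{eq:mild} converges absolutely in $L^q$. Duhamel's formula from a time $t_0>0$ shows that $c\in C((0,T];L^q)$, and letting $t_0\to0$ gives \eqref{eq:mild}. This proves $iii$). \qed

\subsection{Proof of Proposition \ref{prop:unique}}
We show that type I solutions belong to the uniqueness class of Kato's method \cite{Ka84}. Fix $r\in(\frac n2,n)$ and let $\kappa:=1-\frac n{2r}\in(0,\frac12)$. We have $t^\kappa\|\mathcal P_t*f\|_{L^r}\lesssim\|f\|_{L^{n/2,p}}$, and simple functions are dense in $L^{n/2,p}$ because $p<\infty$. By Lemma \ref{lem:FP}, any two type I solutions $c_1,c_2$ with datum $c_0$ are therefore locally bounded in $L^r$ for $t>0$, and $t^\kappa\|c_i(t)\|_{L^r}\to0$ as $t\to0$.

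We subtract their Duhamel formulas from a time $t_0>0$ and let $t_0\to0$. The Hardy-Littlewood-Sobolev inequality gives
\[
\|(c_1-c_2)(t)\|_{L^r}\lesssim\int_0^t(t-s)^{\kappa-1}\big(\|c_1(s)\|_{L^r}+\|c_2(s)\|_{L^r}\big)\|(c_1-c_2)(s)\|_{L^r}\,ds.
\]
Hence the finite quantity $M(t):=\sup_{s\leq t}s^\kappa\|(c_1-c_2)(s)\|_{L^r}$ satisfies $M(t)\leq o(1)M(t)$ as $t\to0$. So $c_1=c_2$ for small times, and on all of $(0,T]$ by the singular Gr\"onwall inequality. \qed

\end{document}
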